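\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact bounds on the pion velocity in a hadronic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the pion velocity at finite temperature and chemical
potential without a loop expansion and without assuming that the pion
is a pole of its propagator. Locality and thermal equilibrium keep
massless pions below the speed of light by an explicit margin, which
is fixed by Euclidean correlators and is nonzero whenever the first
nonstatic screening mass exceeds $2\pi T$. The bounds form a sequence
that converges to the exact velocity in the hydrodynamic regime.
A related inequality holds for massive pions. The superluminal region
reported in the linear sigma model with quarks is traced to a sign in
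the fermion loop. Superluminal pions do occur along a compact spatial
dimension.
\end{abstract}

\maketitle

\section{Introduction}

In the linear sigma model \cite{gel}, as in QCD with two massless
flavors, pions are the Goldstone bosons of broken chiral symmetry.
A heat bath singles out a rest frame, so their velocity $v$ need not
equal that of light. Pisarski and Tytgat \cite{pis} found $v<1$ at low
temperature, and Son and Stephanov \cite{son} expressed $v$ through
static quantities. Bili\'c and Nikoli\'c \cite{bn} included
constituent quarks and obtained, at one loop, $v>1$ in a region of
temperature $T$ and chemical potential $\mu$. They left open whether
this survives beyond one loop, and what happens for massive pions.

In this paper we answer the first question in the negative, and replace
the one-loop result by the exact inequalities
\begin{equation}
\frac{1}{v^2}\geq 1+\frac{1}{aR_N}\,,\qquad N=1,2,\dots
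\label{main}
\end{equation}
Here $1/a$ is the residue of the static pion propagator, and $R_N$ is
an explicit combination of the pion screening correlators at the first
$N$ Matsubara frequencies. Only general properties of the two-point
function are used, so damping and Landau cuts are allowed. We also
obtain an inequality valid for any pion mass, and a bound that ties the
slowing of pions in the fluid to their superluminal propagation along a
compact dimension.

The derivative expansion used in Ref.\ \cite{bn} has been questioned in
related models. In the Nambu--Jona-Lasinio model, Boyanovsky, de Vega,
and Wang \cite{boy} showed that the quark loop leaves the pion pole on
the light cone, and that Landau damping makes the self-energy
nonanalytic at the origin. Sheng {\it et al.} \cite{she} stressed the
same nonanalyticity in magnetized matter. These are one-loop statements.

General constraints follow from microcausality. Heller {\it et al.}
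\cite{hel} showed that a dispersion branch $\omega(k)$ analytic near
$k=0$ has a sound speed $c_s\leq 1$, with equality only if it is
exactly linear. Creminelli, Mancini, and McBlain \cite{cmm} and Pajer
and Salehian \cite{paj} have recently found the sharp bounds for
branches without dissipation. These control $1-c_s$ through the higher
Taylor coefficients of $\omega(k)$ and its radius of convergence.
A thermal pion, however, is damped, and its propagator has cuts that
reach the origin. Moreover, the velocity of Ref.\ \cite{bn} is not in
general the slope of any branch. Equation (\ref{main}) requires no
branch, and its input is Euclidean.

We borrow two tools. The first is the positivity of $\im(\omega G)$
throughout the domain of analyticity of a retarded function $G$, proved
by Creminelli {\it et al.} \cite{cre} along lines that go back to
Leontovich \cite{leo}. The second is the thermal dispersion relation at
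fixed virtuality, together with Euclidean correlators at imaginary
spatial momentum. Meyer \cite{mey} and C\`e {\it et al.} \cite{ce}
developed these for the electromagnetic current. The new step is to use
the concavity of the inverse propagator at fixed virtuality. It
connects the Goldstone singularity at the origin with finite Matsubara
frequencies.

The model and our assumptions are set out in Sec.\ \ref{eff}, and the
bounds are derived in Sec.\ \ref{velocity}. Section \ref{results}
compares them with one-loop results and treats their extension to QCD.
Section \ref{concl} contains a summary.

\section{Effective Lagrangian}
\label{eff}

We have in mind the model with two flavors and $N_c$ colors,
\begin{align}
{\cal L}={}&\tfrac12(\partial\sigma)^2+\tfrac12(\partial\bm\pi)^2
-\tfrac12 m_0^2(\sigma^2+\bm\pi^2)
\nonumber\\
&-\tfrac14\lambda(\sigma^2+\bm\pi^2)^2+h\sigma
\nonumber\\
&+\bar\psi\,[\,i\gamma^\mu\partial_\mu+\mu\gamma^0
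-g(\sigma+i\bm\tau\cdot\bm\pi\gamma_5)]\,\psi ,
\label{lag}
\end{align}
in a homogeneous, isotropic equilibrium state. From now on $\sigma$
denotes the condensate. The chiral limit is $h=0$, where the tree-level
masses are $m_\sigma^2=2\lambda\sigma^2$ and $m_F=g\sigma$. Soft pions
in a fluid with four-velocity $u^\mu$ are customarily described by
\begin{equation}
{\cal L}_\pi=\tfrac12(a\,\eta^{\mu\nu}+b\,u^\mu u^\nu)\,
\partial_\mu\bm\pi\cdot\partial_\nu\bm\pi-\tfrac12M^2\bm\pi^2 ,
\label{leff}
\end{equation}
and their velocity by
\begin{equation}
v^2=\frac{a}{a+b}\,.
\label{vdef}
\end{equation}

To give $a$ and $b$ a meaning that does not rely on a derivative
expansion, consider the exact retarded function of one pion component.
In the rest frame, with momentum $k$ along the $z$ axis, it is
\begin{align}
G(t,k)&=i\theta(t)\int d^3x\,e^{-ikz}
\langle[\pi(t,\bm x),\pi(0)]\rangle ,
\nonumber\\
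G(\omega,k)&=\int_0^\infty dt\,e^{i\omega t}\,G(t,k).
\end{align}
We write $G(0,k)$ for the limit of $G(iy,k)$ as $y\to0^+$. The
constants are defined by the behavior on the two Euclidean axes as
$Q\to0$,
\begin{align}
1/G(0,Q)&=M^2+a\,Q^2+o(Q^2),
\nonumber\\
1/G(iQ,0)&=M^2+(a+b)\,Q^2+o(Q^2),
\label{ab}
\end{align}
with $a>0$. This is the prescription of Ref.\ \cite{bn}, applied to the
full self-energy. Whenever $a$ and $b$ appear, we assume that these
expansions exist. They say nothing about other directions in the
$(\omega,k)$ plane. In the broken phase at $h=0$ one has $M=0$.

We assume three properties of $G$.

(i) {\it Locality.} The commutator vanishes for $|\bm x|>|t|$.

(ii) {\it Equilibrium.} For real $k$ the function $G$ is even in $k$,
and
\begin{equation}
G(\omega,k)=\int_{[0,\infty)}\frac{d\rho_k(x)}{x-\omega^2}\,,
\qquad d\rho_k\geq0 .
\label{spec}
\end{equation}
Positivity follows from the Kubo--Martin--Schwinger condition. It holds
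at any $\mu$, because the pion carries no baryon number.

(iii) {\it Ultraviolet behavior.} For real $k$ one has
$|G(t,k)|\leq B(t)$, where $B$ is locally integrable and grows at most
polynomially. For a canonical field $\int d\rho_k=1$, and one may take
$B(t)=t$.

By ``exact'' we mean derived from these properties. We do not address
the construction of the model (\ref{lag}) beyond perturbation theory.
The composite pion field of QCD needs subtractions and is treated in
Sec.\ \ref{results}.

\section{Pion velocity}
\label{velocity}

We begin with the positivity property of Ref.\ \cite{cre}, giving a
short proof under the present assumptions. We use the
Phragm\'en--Lindel\"of theorem in the following form \cite{boas}. Let a
function be analytic and of exponential type in the closed upper half
plane, bounded by $C$ on the real axis, and of exponential growth rate
at most $\alpha$ along the imaginary axis. Then it is bounded by
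$Ce^{\alpha\,\im\zeta}$ at every point $\zeta$ of the half plane.

By (i), $G(t,k)$ is an entire function of $k$ of exponential type at
most $t$. With (iii) this gives $|G(t,k)|\leq B(t)e^{t|\im k|}$. Hence
$G(\omega,k)$ is analytic in the tube $\im\omega>|\im k|$, where
\begin{equation}
|G(\omega,k)|\leq\int_0^\infty dt\,B(t)\,e^{-(\im\omega-|\im k|)t}.
\label{growth}
\end{equation}
Every point of the tube has the form $(\omega_0+\zeta,\,k_0+\xi\zeta)$
with $\im\omega_0>0$, $\im\zeta>0$, $k_0$ real, and $-1<\xi<1$. Put
\begin{equation}
f(\zeta)=(\omega_0+\zeta)\,G(\omega_0+\zeta,k_0+\xi\zeta).
\end{equation}
For real $\zeta$ the momentum is real, and (\ref{spec}) gives
$\im f\geq0$. By (\ref{growth}), $f=O(|\zeta|)$ at large $\zeta$ in the
half plane, and $f=o(|\zeta|)$ along the imaginary axis. The theorem
applies to $e^{if}$ with $C=1$ and $\alpha=0$. Thus
\begin{equation}
\im[\omega\,G(\omega,k)]\geq0\quad\text{for}\quad \im\omega>|\im k| .
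\label{herg}
\end{equation}
By the minimum principle the inequality is strict, since $G\not\equiv0$.

Now fix a spacelike virtuality $Q^2>0$ and set $k^2=\omega^2+Q^2$. The
choice of root is immaterial, since $G$ is even in $k$. For
$\im\omega>0$ the number $\omega^2$ is not on $[0,\infty)$, so
\begin{align}
2(\im k)^2&=|\omega^2+Q^2|-\re\omega^2-Q^2
\nonumber\\
&<|\omega|^2-\re\omega^2=2(\im\omega)^2 .
\end{align}
The whole curve therefore lies in the tube. On it, $\omega G$ maps the
upper half $\omega$ plane into itself and has a Nevanlinna
representation \cite{don}. Because $G$ turns into its complex conjugate
under $\omega\to-\bar\omega$, the representing measure is even and the
real constant vanishes. With $s=-\omega^2>0$ the representation reads
\begin{align}
F(s,Q^2)&\equiv G\bigl(i\sqrt s,\sqrt{Q^2-s}\,\bigr)
\nonumber\\
&=A_Q+\int_{[0,\infty)}\frac{d\nu_Q(x)}{x+s}\,,
\label{stiel}
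\end{align}
where $A_Q\geq0$ and $d\nu_Q\geq0$.

This function interpolates between the two axes in (\ref{ab}):
\begin{equation}
F(0^+,Q^2)=G(0,Q),\qquad F(Q^2,Q^2)=G(iQ,0).
\label{ends}
\end{equation}
The second equality is the definition. For the first, note that by
(\ref{herg}) $\re G(iy,k)$ is a positive harmonic function in the disk
$|k-Q|<y$, and that $G(iy,k)$ is real for real $k$. The point
$k=\sqrt{Q^2-y^2}$ lies at a distance $O(y^2)$ from the center.
Harnack's inequality then shows that $F(y^2,Q^2)/G(iy,Q)\to1$ as
$y\to0$.

Let a prime denote $\partial/\partial s$. Equation (\ref{stiel}) gives
$F'\leq0$, and the Cauchy--Schwarz inequality gives
\begin{equation}
2F'^2\leq2\int\frac{d\nu_Q}{x+s}\int\frac{d\nu_Q}{(x+s)^3}\leq FF'' .
\label{cs}
\end{equation}
Since $(1/F)''=(2F'^2-FF'')/F^3$, the inverse propagator $1/F$ is a
nondecreasing concave function of $s$. Comparing its chords over
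$[0,Q^2]$ and $[0,s]$, we find for all $s\geq Q^2>0$
\begin{align}
&\frac{1}{Q^2}\left[\frac1{G(iQ,0)}-\frac1{G(0,Q)}\right]
\nonumber\\
&\qquad\geq\frac1s\left[\frac1{F(s,Q^2)}-\frac1{G(0,Q)}\right]\geq0 .
\label{chord}
\end{align}
This holds for every $Q$, $T$, $\mu$, and pion mass. As $Q\to0$ the
left-hand side tends to $b$. Therefore
\begin{equation}
b\geq0,\qquad v\leq1 ,
\label{weak}
\end{equation}
for massless and massive pions alike.

The middle member of (\ref{chord}) supplies the margin. Let
$\omega_n=2\pi nT$, $n\geq1$. (At $T=0$ any positive number may replace
$2\pi T$.) Then $G(i\omega_n,k)$ is the Fourier transform in $z$ of the
screening correlator
\begin{equation}
C_n(z)=\int_0^{1/T}\!\!d\tau\!\int\! dx\,dy\;e^{i\omega_n\tau}
\langle\pi(\tau,\bm x)\,\pi(0)\rangle .
\end{equation}
Define
\begin{equation}
H_n=\lim_{Q\to0}F(\omega_n^2,Q^2)=\int dz\,C_n(z)\cosh\omega_nz .
\label{Hn}
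\end{equation}
The limit exists and equals the integral whenever the latter converges
absolutely. This is so if the screening mass, i.e., the decay rate of
$C_n$, exceeds $\omega_n$. Equation (\ref{chord}) now gives
\begin{equation}
b\geq\frac{1}{\omega_n^2}\left(\frac1{H_n}-M^2\right)\geq0 .
\label{single}
\end{equation}

For the rest of this section we take $M=0$, and we combine several
Matsubara frequencies. Suppose that $H_1,\dots,H_N$ exist and are
finite. Consider the measure $d\nu_Q/(x+\omega_1^2)$, supplemented by a
mass $A_Q$ at infinity. Its total mass tends to $H_1$, so it converges
weakly on $[0,\infty]$ along some sequence $Q\to0$. Along that
sequence, for all $s>0$,
\begin{equation}
F(s,Q^2)\to H(s)=A+\frac Rs+\int_{(0,\infty)}\frac{d\nu(x)}{x+s}\,,
\label{H}
\end{equation}
with $A,R,d\nu\geq0$ and $H(\omega_n^2)=H_n$. By (\ref{chord}),
$b\,sH(s)\geq1$ for every $s>0$. Letting $s\to0$ we obtain
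\begin{equation}
bR\geq1 .
\label{bR}
\end{equation}

To bound $R$ from above we use a rational analog of the Fej\'er kernel,
\begin{gather}
K_N(x)=\frac{\sin^2\theta_N(x)}{x\,S_N^2}\,,
\label{K}\\
\theta_N(x)=\sum_{n=1}^N\arctan\frac{\sqrt x}{\omega_n}\,,\qquad
S_N=\sum_{n=1}^N\frac1{\omega_n}\,.
\nonumber
\end{gather}
Since $\theta_N\leq\sqrt x\,S_N$, it satisfies
\begin{equation}
K_N(0)=1,\qquad 0\leq K_N(x)\leq\min\{1,1/(xS_N^2)\}.
\label{Kb}
\end{equation}
With $D(u)=\prod_{n=1}^N(\omega_n+u)$ one has
\begin{equation}
S_N^2K_N(x)=-\frac{[D(i\sqrt x)-D(-i\sqrt x)]^2}
{4x\prod_{n=1}^N(x+\omega_n^2)}\,.
\end{equation}
This is a rational function of $x$. It vanishes at infinity, and its
only poles are simple ones at $x=-\omega_n^2$. Using $D(-\omega_n)=0$
to evaluate the residues, we find
\begin{equation}
K_N(x)=\sum_{n=1}^N\frac{c_n}{x+\omega_n^2}\,,\quad
c_n=\frac1{S_N^2}\prod_{\substack{j=1\\ j\neq n}}^N\frac{j+n}{j-n}\,.
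\end{equation}
The sum $\sum_nc_n=\lim_{x\to\infty}xK_N(x)$ equals $1/S_N^2$ for odd
$N$ and zero for even $N$. We define $R_N=\sum_nc_nH_n$, that is,
\begin{equation}
R_N=\frac1{2S_N^2}\sum_{n=1}^N(-1)^{n-1}\binom Nn\binom{N+n}n H_n .
\label{RN}
\end{equation}
Inserting (\ref{H}) yields
\begin{equation}
R_N=R+\int_{(0,\infty)}K_N\,d\nu+A\sum_nc_n\;\geq\;R .
\label{RNR}
\end{equation}
Together with (\ref{bR}) this gives $b\geq1/R_N>0$, which proves
Eq.\ (\ref{main}).

If all the $H_n$ exist, then (\ref{Kb}), (\ref{RNR}), and dominated
convergence give $R_N\to R$, because $S_N$ diverges. Suppose further
that the propagator has the hydrodynamic form
\begin{equation}
1/G(iy,i\kappa)=(a+b)y^2-a\kappa^2+o(y^2)
\label{hydro}
\end{equation}
as $y\to0$, uniformly for $0\leq\kappa<y$. Then $1/H(s)=bs+o(s)$, so
$R=1/b$, and the bounds converge to the velocity itself:
\begin{equation}
\frac1{v^2}=1+\lim_{N\to\infty}\frac1{aR_N}\,.
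\label{limit}
\end{equation}

When Landau damping persists at long wavelengths, (\ref{hydro}) fails
and $v$ need not be the speed of a wave. The actual propagation speeds
are then bounded by the same $R_N$. Assume only that
\begin{equation}
G_0(\omega,k)=\lim_{\epsilon\to0^+}
\epsilon^2G(\epsilon\omega,\epsilon k)
\end{equation}
exists in the tube. By (\ref{herg}) and Vitali's theorem, $G_0$ is
analytic and also obeys (\ref{herg}). It is homogeneous of degree $-2$,
so $\omega^2G_0$ depends only on $\xi=k/\omega$. The Nevanlinna
representation at fixed real $k$ gives, for nonreal $\xi$,
\begin{equation}
-\omega^2G_0=-\frac{A_0}{\xi^2}
+\int_{[0,\infty)}\frac{dP(w)}{1-w^2\xi^2}\,,\qquad dP\geq0 .
\end{equation}
The tube also contains all points with real $\xi\in(-1,1)$. Analyticity
on this interval forces $P$ to vanish on $w>1$, and then $A_0=0$. Thus
\begin{equation}
G_0(\omega,k)=\int_{[0,1]}\frac{dP(w)}{w^2k^2-\omega^2}\,,\quad
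\int dP=\frac1{a+b}\,.
\end{equation}
A soft pion is a superposition of waves with speeds $w$. By
(\ref{stiel}), $sF(s,Q^2)$ is nondecreasing in $s$. So for fixed
$s,r>0$ and small $Q$,
\begin{equation}
sF(s,Q^2)\geq rQ^2F(rQ^2,Q^2)\to\!\int\!\frac{r\,dP(w)}{w^2+(1-w^2)r}.
\end{equation}
Taking $Q\to0$ along the sequence in (\ref{H}), then $s\to0$ and
$r\to\infty$, we arrive at
\begin{equation}
\int\frac{dP(w)}{1-w^2}\leq R\leq R_N .
\label{speeds}
\end{equation}
In particular, a pole $Z/(w^2k^2-\omega^2)$ has $w^2\leq1-Z/R_N$,
whatever continuum accompanies it.

Finally, consider the vacuum of the theory with one spatial dimension
compactified to the size $L$, with antiperiodic fermions. Its Euclidean
functional integral is the thermal one at $T=1/L$ and $\mu=0$, with $z$
now read as imaginary time. The Matsubara frequency becomes the
momentum $\omega_n=2\pi n/L$ around the circle. We assume the analog of
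(ii) for this vacuum,
\begin{equation}
G(i\omega_n,k)=\int\frac{d\varrho_n(E)}{E^2+k^2}\,,\qquad
d\varrho_n\geq0 .
\label{kk}
\end{equation}
The lower end $E_n$ of the support is the lowest energy that the pion
field can create with momentum $\omega_n$. It is also the screening mass
of $C_n$.

The right-hand side of (\ref{kk}) is singular at $k^2=-E_n^2$, whereas
the left-hand side is analytic for $k^2>-\omega_n^2$. Hence
$\delta_n\equiv E_n^2-\omega_n^2\geq0$, as was argued in
Ref.\ \cite{mey}. We can also bound $\delta_n$ from above. If
$\delta_n>0$, then $H_n$ is finite, and
\begin{align}
G(0,Q)&\geq F(\omega_n^2,Q^2)
=\int\frac{d\varrho_n(E)}{E^2-\omega_n^2+Q^2}
\nonumber\\
&\geq\frac{\delta_n}{\delta_n+Q^2}\int\frac{d\varrho_n(E)}{E^2-\omega_n^2}
=\frac{\delta_nH_n}{\delta_n+Q^2}\,.
\end{align}
By (\ref{single}), $H_n\geq1/(b\omega_n^2)$. For every $n\geq1$ and
$Q>0$ we therefore have
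\begin{equation}
0\leq\frac{E_n^2}{\omega_n^2}-1\leq
\left(\frac1{v^2}-1\right)a\,(Q^2+\delta_n)\,G(0,Q).
\label{dual}
\end{equation}
Furthermore, a one-pion state of energy $E$ and weight $Z_n$ in
(\ref{kk}) contributes $Z_n/(E^2-\omega_n^2)$ to $H_n$, and
$H_n\leq H_1$. Thus
\begin{equation}
E^2\geq\omega_n^2+Z_n/H_1 .
\label{gap}
\end{equation}

\section{Results and discussion}
\label{results}

The first two members of the sequence (\ref{main}) are
\begin{align}
\frac1{v^2}&\geq1+\frac1{4\pi^2T^2\,aH_1}\,,
\label{N1}\\
\frac1{v^2}&\geq1+\frac3{16\pi^2T^2\,a\,(H_1-H_2)}\,.
\label{N2}
\end{align}
They do not depend on the normalization of the pion field. Their
constants cannot be improved. Indeed, the propagator of (\ref{leff})
with $M=0$ and $b>0$ satisfies (i)--(iii) and has $H(s)=1/(bs)$. It
saturates (\ref{main}) for every $N$, and the upper bound in
(\ref{dual}) as $Q\to\infty$. Small $N$ is of most practical use, since
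$S_N$ grows only logarithmically while the coefficients in (\ref{RN})
grow rapidly.

We now turn to the one-loop calculation, which appears to contradict
(\ref{weak}). Write $1/G=Q^2+\Sigma_B+\Sigma_F$, with
$q=(\omega,\bm k)$ and $Q^2=-q^2$. We start from the thermal bubble
diagrams given in Ref.\ \cite{bn}. In each term we shift the loop
momentum so that the distribution function is independent of $q$, and
add the energy denominators in pairs. The result is
\begin{widetext}
\begin{align}
\Sigma_B(q)&=-\frac{m_\sigma^4}{2\sigma^2}\sum_\pm\int_p
\left[\frac{n_B(\omega_\pi)}{\omega_\pi}\,
\frac1{Q^2+m_\sigma^2\pm2pq}
+\frac{n_B(\omega_\sigma)}{\omega_\sigma}\,
\frac1{Q^2-m_\sigma^2\pm2pq}\right]-(q=0),
\label{SB}\\
\Sigma_F(q)&=-4N_cg^2\int_p\frac{n_F(\omega_F)}{\omega_F}
\left[\frac{q^2+pq}{q^2+2pq}+\frac{pq}{q^2-2pq}\right]
=-4N_cg^2\int_p\frac{n_F(\omega_F)}{\omega_F}\,
\frac{Q^4}{Q^4-4(pq)^2}\,.
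\label{SF}
\end{align}
\end{widetext}
Here $\int_p=\int d^3p/(2\pi)^3$, and $pq$ is the Minkowski product.
The momentum $p$ is on the mass shell of the thermal particle, whose
energy is $\omega_\pi$, $\omega_\sigma$, or $\omega_F$. The function
$n_B$ is the Bose distribution, and $n_F$ is the sum of the quark and
antiquark distributions. Constant terms cancel by the Goldstone
theorem. The vacuum loops depend only on $Q^2$ and do not affect $b$.

On the two axes, Eq.\ (\ref{SF}) becomes
\begin{align}
\Sigma_F(iQ,0)&=-4N_cg^2Q^2\int_p\frac{n_F}{\omega_F(Q^2+4\omega_F^2)}\,,
\label{axis}\\
\Sigma_F(0,Q)&=-N_cg^2Q\int_p\frac{n_F}{|\bm p|\,\omega_F}
\ln\left|\frac{2|\bm p|+Q}{2|\bm p|-Q}\right| .
\end{align}
The fermion contributions to the constants in (\ref{ab}) are therefore
\begin{equation}
a_F=-N_cg^2\!\int_p\frac{n_F}{\bm p^2\omega_F}\,,\quad
b_F=N_cg^2\!\int_p\frac{m_F^2\,n_F}{\bm p^2\omega_F^3}\,.
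\label{aFbF}
\end{equation}
Both are opposite in sign to the expressions in Ref.\ \cite{bn},
although they follow from the self-energy given there. The sign has a
simple check. Equation (\ref{axis}) describes Pauli blocking, which
multiplies the positive vacuum integrand by $1-n_F$. The superluminal
region of Ref.\ \cite{bn} arose from a negative $b_F$, and it
disappears once the sign is corrected.

On the light cone, $\omega=k=i\sqrt s$, we have $pq=i\sqrt s\,\ell$
with $\ell=p^0-p_z>0$. There $\Sigma_F$ vanishes for $m_F>0$, in
agreement with Ref.\ \cite{boy}. In (\ref{SB}) we use
$d^3p/p^0=2\pi\,d\ell\,dp^0$, where $p^0\geq\ell/2+m^2/(2\ell)$ for a
particle of mass $m$. The pion and sigma terms then combine into
\begin{align}
\frac1{H(s)}&=\frac{m_\sigma^2}{\pi^2\sigma^2}\int_0^\infty d\ell\,
W(\ell)\,\frac{s\,\ell^2}{m_\sigma^4+4s\ell^2}\,,
\label{H1loop}\\
W(\ell)&=\int_{\ell/2}^{\ell/2+m_\sigma^2/(2\ell)}dE\;n_B(E)>0 .
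\end{align}
At this order every $H_n$ is finite for $T>0$. Expanding (\ref{SB}) to
second order in $q$, which is legitimate because the two masses in the
loop differ, gives
\begin{equation}
b_B=\frac1{\pi^2\sigma^2m_\sigma^2}\int_0^\infty d\ell\,\ell^2W(\ell)
=\frac1R\,.
\end{equation}
This agrees with the boson term of Ref.\ \cite{bn}. Hence
\begin{equation}
b=b_B+b_F\geq b_B\geq\frac1{\omega_1^2H_1}>0 ,
\end{equation}
as (\ref{bR}) and (\ref{RNR}) require. The one-loop velocity is below
that of light at all $T>0$ and $\mu$ in the broken phase for which
$a>0$. The pole moves with $w^2=1-b_B$ to this order, which saturates
the first inequality in (\ref{speeds}).

At low temperature and $|\mu|<m_F$, the term $b_F$ is exponentially
small, and the integral (\ref{H1loop}) is dominated by $\ell\sim T$.
Then
\begin{equation}
b\simeq\frac1{\omega_1^2H_1}\simeq
\frac{8\pi^2T^4}{45\,\sigma^2m_\sigma^2}\,,
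\end{equation}
with relative corrections of order $T^4/m_\sigma^4$. This is the
velocity shift of Ref.\ \cite{pis}. The simplest bound, Eq.\
(\ref{N1}), is thus saturated at one loop as $T\to0$.

Next we consider the compact dimension. The long-wavelength velocity
along the circle is $v_\parallel=1/v$ \cite{bn}. With antiperiodic
fermions, Eq.\ (\ref{weak}) gives $v_\parallel\geq1$ for every $L$ in
the broken phase, so the subluminal range of Ref.\ \cite{bn} is absent.
Since the momentum is quantized, the more direct observable is the
phase velocity $E/\omega_n$ of a mode. If $E_1>\omega_1$, then
(\ref{gap}) shows that it exceeds unity for every one-pion state with
$n\geq1$.

Equation (\ref{dual}) limits this excess by the slowing of pions in the
fluid. The factor $a(Q^2+\delta_n)G(0,Q)$ is close to one if the
Goldstone pole dominates the static propagator at some
$Q^2\gg\delta_n$. In that case the bound reads approximately
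$v\lesssim\omega_n/E_n$. At one loop,
\begin{equation}
E_n^2=\omega_n^2+1/H(\omega_n^2),
\label{En}
\end{equation}
with $H$ given by (\ref{H1loop}) at $T=1/L$. Periodic fermions are not
covered by our exact argument. At one loop they amount to replacing
$n_F$ by $-2n_B$ \cite{bn}, and (\ref{SF}) still vanishes on the light
cone. Equation (\ref{En}) therefore holds for both boundary conditions,
which enter only through the condensate.

The bounds with even $N$ extend to massless two-flavor QCD, with
$\pi=i\bar\psi\gamma_5\tau^3\psi$. Property (iii) fails for this
operator. In place of (\ref{stiel}) we assume the once-subtracted
relation, of the kind used for vector currents in Ref.\ \cite{ce}:
\begin{align}
F(s,Q^2)&=F(s_*,Q^2)+(s_*-s)\,\phi_Q(s),
\nonumber\\
\phi_Q(s)&=\int\frac{d\nu_Q(x)}{(x+s)(x+s_*)}\,,\qquad d\nu_Q\geq0 .
\label{sub}
\end{align}
Here $s_*=\omega_2^2$, $s\geq0$, and $F(0,Q^2)$ is the static
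correlator. We also assume that the renormalized $H_1,\dots,H_N$ are
finite. By (\ref{ab}),
\begin{align}
1/\phi_Q(0)&=s_*\,aQ^2+o(Q^2),
\nonumber\\
1/\phi_Q(Q^2)&=s_*(a+b)Q^2+o(Q^2).
\end{align}
The function $\phi_Q$ has the form (\ref{stiel}), so the steps from
(\ref{cs}) to (\ref{bR}) apply to it. Its limit $\phi$ has the form
(\ref{H}), with a residue of at least $1/(s_*b)$ at $s=0$. For even $N$
we have $\sum_nc_n=0$, and hence
\begin{gather}
R_N=\sum_nc_n(s_*-\omega_n^2)\,\phi(\omega_n^2),
\nonumber\\
\sum_n\frac{c_n(s_*-\omega_n^2)}{x+\omega_n^2}=(x+s_*)K_N(x)\geq0 .
\end{gather}
As in (\ref{RNR}), it follows that $R_N\geq1/b$. Contact terms depend
only on $Q^2$ and cancel from $R_N$.

In the hydrodynamic description of Ref.\ \cite{son},
$a=f_s^2/\langle\bar\psi\psi\rangle^2$ and
$a+b=\chi_{I5}/\langle\bar\psi\psi\rangle^2$. Here $f_s$ is the spatial
decay constant and $\chi_{I5}$ is the axial isospin susceptibility.
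Equation (\ref{N2}) then becomes
\begin{equation}
\chi_{I5}-f_s^2\geq
\frac{3\,\langle\bar\psi\psi\rangle^2}{16\pi^2T^2\,(H_1-H_2)}\,.
\end{equation}
At any quark mass, either (\ref{stiel}) or (\ref{sub}) also implies
\begin{equation}
G(i\omega_n,0)\leq G(0,\omega_n).
\label{lattice}
\end{equation}
This compares two Euclidean correlators at real momenta and is an
equality in the vacuum. Both relations can be tested in the continuum
limit of lattice QCD without analytic continuation.

Isotropy entered only through the evenness of $G$ in $k$. Equations
(\ref{main}) and (\ref{chord}) therefore also hold for the neutral pion
in a uniform magnetic field, separately along and across the field.

\section{Summary and conclusion}
\label{concl}

Under assumptions (i)--(iii), the velocity (\ref{vdef}) cannot exceed
that of light at any temperature, chemical potential, or pion mass.
For massless pions it obeys the stronger bounds (\ref{main}), with
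$R_N$ given by (\ref{RN}). These converge to the exact velocity when
the soft propagator is hydrodynamic. When Landau damping persists, the
same quantities bound the whole distribution of propagation speeds,
Eq.\ (\ref{speeds}). The corrected one-loop calculation agrees with the
bounds and saturates the first of them at low temperature. Along a
compact dimension the inequality is reversed, and (\ref{dual}) relates
the two effects.

The scope of these statements is limited in three ways. First, a
nonzero margin requires a finite $H_1$. We have verified this at one
loop for all $T>0$, but have not proved it in general. Without it,
$v\leq1$ still holds, and at $\mu=0$ equality would force
$E_n=2\pi nT$ in every Matsubara sector. Second, the results for QCD
rest on the subtracted relation (\ref{sub}). Third, we have not bounded
the group velocity at finite real momentum, which may exceed unity in a
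region of absorption without conflict with locality. At finite momentum
the exact statement is the Euclidean inequality (\ref{chord}).

\end{document}
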